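\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Click time of Muller's ratchet at the front of a locally regulated expanding population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatial Muller's ratchet of Foutel-Rodier and Etheridge with logistic regulation. This is a branching random walk on $\mathbb Z$ with on-site competition and local population size of order $N$, in which each mutation multiplies the birth rate by $1-s$. In the deterministic limit, the class without mutations never leaves the invasion front. Whether deleterious mutations can surf on the stochastic front has been an open question. We show that they can, and we find the time scale. The class without mutations is first lost from the front at time $N^{\gamma+o(1)}$, where $\gamma>1$ is the ratio of the two roots of an explicit dispersion relation. For fast migration, $\gamma$ approaches $(1+\sqrt s)/(1-\sqrt s)$. When $s$ is small, the same exponent governs the probability that this class falls behind by any given multiple of $\log N$.
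\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the accumulation of deleterious mutations in an asexual population that is expanding its range. The edge of the range is sparsely populated, so a mutation arising there may be carried along by the front although it is selected against. This is known as \emph{gene surfing} \cite{HN08,Travis,Peischl}. Below we define the model, state two theorems, and set them against what is known in the deterministic limit.

\subsection{Model and main result}\label{sec:model}

Individuals live on $\mathbb Z$. The \emph{class} of an individual is the number $j\ge0$ of mutations it carries. Individuals of class $0$ are \emph{unloaded} and all others are \emph{loaded}. The parameters are:
\begin{itemize}
\item a large integer $N$ (the carrying capacity), with $L=\log N$;
\item a fixed migration rate $m>0$;
\item a fixed selection coefficient $s\in(0,1)$ and mutation probability $\mu\in(0,1)$.
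\end{itemize}
Let $\eta_t(x,j)$ be the number of individuals of class $j$ at site $x$ at time $t$, and let $n_t(x)=\sum_j\eta_t(x,j)$. An individual of class $j$ at $x$ undergoes three kinds of events.
\begin{enumerate}
\item \emph{Migration.} It jumps to each neighbouring site at rate $m/2$.
\item \emph{Reproduction.} At rate $(1-s)^j$ it produces a child at $x$. The child has class $j+1$ with probability $\mu$, and class $j$ otherwise.
\item \emph{Competition.} It dies at rate $n_t(x)/N$.
\end{enumerate}
This is the model of \cite{FRE} without Allee effect. Unless stated otherwise, it starts from $N$ unloaded individuals at the origin.

Put
\[
r_j=(1-\mu)(1-s)^j,\qquad H(k)=m(\cosh k-1),\qquad c_j=\min_{k>0}\frac{H(k)+r_j}{k},
\]
and let $\kappa_j$ be the minimiser. Thus $r_j$ and $c_j$ are the growth rate and spreading speed of class $j$ in the absence of competition. Since $r_1<r_0$, the equation
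\begin{equation}\label{eq:disp}
H(k)+r_1=c_0k
\end{equation}
has two roots $0<k_-<k_+$. We set
\[
\gamma=k_+/k_-.
\]

\begin{definition}
Let $R(t)$ be the position of the rightmost individual, $R_0(t)$ that of the rightmost unloaded individual, and $Q(t)$ the rightmost site holding at least $N/L$ individuals, with $\max\emptyset=-\infty$. Fix $A>1/k_-$. The \emph{click time} $T$ is the first time at which no unloaded individual lies at or to the right of $\max\{Q(t),R(t)-AL\}$. For $B>0$, the \emph{surfing time} is
\[
S_B=\inf\{t\ge0: R_0(t)<Q(t)-BL\}.
\]
\end{definition}

At time $T$ the unloaded class is absent from the front. At time $S_B\ge T$ the established part of the population extends a distance $BL$ beyond the last unloaded individual.

\begin{theorem}\label{th:click}
For all $m>0$ and $s,\mu\in(0,1)$,
\[
\frac{\log T}{\log N}\longrightarrow\gamma\quad\text{in probability as }N\to\infty.
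\]
Moreover, $\PP(T\le N^b)=N^{b-\gamma+o(1)}$ for every $b\in(0,\gamma]$.
\end{theorem}

\begin{theorem}\label{th:surf}
Given $m$ and $\mu$, there is $s_0>0$ such that for all $s<s_0$, $B>0$ and $b\in(0,\gamma]$,
\[
\PP(S_B\le N^b)=N^{b-\gamma+o(1)}.
\]
More precisely, this holds whenever Assumption~\ref{hyp:s} below is satisfied.
\end{theorem}

The exponent in Theorem~\ref{th:surf} does not depend on $B$. Once the rare event behind a click has been paid for, the gap widens at no further cost.

\begin{rem}
Theorem~\ref{th:surf} identifies the rate of surfing up to time $N^\gamma$. We do not prove that $\log S_B/\log N$ converges in probability. We do not treat later clicks or Allee effects.
\end{rem}

\subsection{Discussion and comparison with deterministic models}

On bounded time intervals, $\eta/N$ is close to the solution of
\begin{equation}\label{eq:ode}
\partial_tu_j=\tfrac m2\Delta u_j+(r_j-U)u_j+\mu(1-s)^{j-1}u_{j-1},\qquad U=\sum_ju_j,
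\end{equation}
where $\Delta$ is the discrete Laplacian and $u_{-1}=0$. Foutel-Rodier and Etheridge \cite{FRE} studied the travelling waves of the continuum version of \eqref{eq:ode}. In simulations of the particle system they saw the ratchet click at the front, leaving the fitter class to follow in a slower wave. Madeira, Ortgiese and Penington proved convergence of the particle system to the continuum equations in a diffusive scaling \cite{MOP1}. They then showed that deleterious mutations do not surf the deterministic waves \cite{MOP2}, and pointed out that this leaves the question open for the stochastic model.

For \eqref{eq:ode}, the deterministic obstruction takes the following form.

\begin{lemma}\label{lem:nosurf}
If only class $0$ is present initially, then $U(t,x)\le Cu_0(t,x)$ for all $t$ and $x$.
\end{lemma}
\begin{proof}
Let $P_{t',t}$ be the propagator of $\frac m2\Delta-U$. Let $Y_j(t)$ be the mean size at time $t$ of a population started from one individual of class $j$ when deaths are suppressed. Migration and competition act in the same way on all classes, so
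\begin{equation}\label{eq:repr}
U(t)=\sum_jY_j(t)P_{0,t}u_j(0),\qquad u_j(t)\ge e^{r_jt}P_{0,t}u_j(0).
\end{equation}
Finally, $Y_0(t)\le Ce^{r_0t}$ by Lemma~\ref{lem:means}.
\end{proof}

Together with Theorem~\ref{th:click}, this shows that the limits $N\to\infty$ and $t\to\infty$ do not commute. The reason is the one identified by Maillard, Raoul and Tourniaire \cite{MRT} for fronts in slowly varying environments: a finite population has no exponentially small tail. Here, Lemma~\ref{lem:nosurf} says nothing about what happens beyond the last unloaded individual.

The value of $\gamma$ has a simple heuristic explanation. In the frame moving at speed $c_0$, both $e^{k_-x}$ and $e^{k_+x}$ are conserved on average by class $1$. A loaded lineage gets a distance $yL$ ahead of the unloaded class with probability about $N^{-k_+y}$. When the unloaded class catches up, it meets about $N^{k_-y}$ descendants of this lineage per site. They can block it only if $k_-y\ge1$.

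Our method also comes from \cite{MRT}. We follow the front through comparisons with branching random walks over short time steps, restarting the comparison from the leading individuals. The model of \cite{MRT} is monotone and ours is not, so their coupling lemma is replaced by a direct construction from a process without deaths.

\subsection{Explicit example}

As $m\to\infty$ we have $\kappa_0\to0$, and $H(k)\sim r_0(k/\kappa_0)^2$ for $k$ of order $\kappa_0$. Hence $k_\pm/\kappa_0\to1\pm\sqrt s$, and
\[
\gamma\longrightarrow\frac{1+\sqrt s}{1-\sqrt s},
\]
whatever the mutation probability. For $s=1/4$ and large $m$, the exponent is close to $3$. Theorem~\ref{th:surf} applies in this case, since Assumption~\ref{hyp:s} holds with $q=0.28\,\kappa_0$. For fixed $m$ and $s\to0$, we have $\gamma=1+O(\sqrt s)$.

\subsection{Relation with other stochastic models}

In a well-mixed population with $s$ and $\mu$ fixed, the unloaded class has size of order $N$ and its loss is an exponentially rare event. See \cite{Haigh,EPW} for the classical ratchet. Theorem~\ref{th:click} shows that range expansion makes the waiting time polynomial. The load at an expanding front has been studied by simulation and approximate arguments in \cite{Travis,HN10,Peischl,FRE}. We know of no earlier rigorous estimate of the click time in this model.

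The ratio of the two roots of a dispersion relation is known as the tail exponent of additive martingale limits in branching random walks \cite{Liu}. A ratio of the same kind describes fluctuations of semi-pushed fronts \cite{BHK,Tourniaire}. Our front is pulled, and the ratio arises because the loaded class is made to travel faster than its own spreading speed. Spreading in another non-monotone model with large carrying capacity is studied in \cite{MP}. Cutoffs on the scale $\log N$ also appear in the Hamilton--Jacobi limits of \cite{CMMT}.

\section{General bounds on the click rate}

\subsection{General initial conditions}

A configuration is \emph{bounded} if it has at most $C_0N$ individuals per site and at most $N^{C_0}$ occupied sites. Here $C_0\ge1$ is an arbitrary constant, on which other constants may depend. A configuration is \emph{$\delta$-ready} if it contains an individual of class $1$ at a site $x$ such that
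\[
\sum_z n(z)e^{\kappa_0(z-x)}\le N^\delta .
\]
Set $\sigma=r_0-r_1$ and $g(k)=r_1+H(k)-kH'(k)$. The function $g$ decreases on $(0,\infty)$ and vanishes at $\kappa_1$.

\begin{hyp}\label{hyp:s}
We have $H(\kappa_0)+\sigma<\kappa_0c_1$, and there is $q\in(0,k_-)$ such that $H(q)+r_1<qH'(k_+)$ and
\begin{equation}\label{eq:hyp}
\frac{c_0}{g(q)}-\frac1{\kappa_0}<\frac1{k_-}+\frac{H'(q)}{g(q)}<\frac{c_0}{g(k_-)}-\frac1{\kappa_0}.
\end{equation}
\end{hyp}

\begin{lemma}\label{lem:smalls}
Assumption~\ref{hyp:s} holds for all small $s$.
\end{lemma}
\begin{proof}
As $s\to0$ we have $c_1\to c_0$ and $\sigma\to0$, while $H(\kappa_0)=\kappa_0c_0-r_0$. This gives the first condition.

Let $a=H''(\kappa_0)$ and $\epsilon=\sqrt{2\sigma/a}$, so that $k_\pm=\kappa_0\pm\epsilon+O(\epsilon^2)$. Take $q=\kappa_0-2\epsilon$. Then $(H(q)+r_1)/q=c_0+O(\epsilon^2)$, whereas $H'(k_+)-c_0\sim a\epsilon$. Next,
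\[
g(q)\sim2\kappa_0a\epsilon,\qquad g(k_-)\sim\kappa_0a\epsilon,\qquad H'(q)-c_0\sim-2a\epsilon.
\]
After subtracting $c_0/g(q)$, the three members of \eqref{eq:hyp} therefore tend to $-1/\kappa_0$, $0$ and $+\infty$.
\end{proof}

\subsection{Results}

The following statements hold for $N$ large enough.

\begin{proposition}[Upper bound on the click rate]\label{pr:upper}
For $b\in(0,\gamma]$, we have $\PP(T\le N^b)\le N^{b-\gamma+o(1)}$.
\end{proposition}

\begin{proposition}[Return to a ready configuration]\label{pr:return}
For $\delta\in(0,1)$ there is $C$ with the following property. Start from a bounded configuration with an unloaded individual and $R(0)-R_0(0)\le AL$. With probability at least $N^{-\delta}$, before time $CL$ the process clicks or visits a $\delta$-ready configuration.
\end{proposition}

\begin{proposition}[Lower bound on the click rate]\label{pr:lower}
For $\eps>0$ there are $\delta>0$ and $C$ such that, from every bounded $\delta$-ready configuration,
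\[
\PP(T\le CL)\ge N^{-\gamma-\eps}.
\]
Under Assumption~\ref{hyp:s}, the same holds for $S_B$ in place of $T$, with constants that may depend on $B$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:click} and~\ref{th:surf}]
Since $S_B\ge T$, Proposition~\ref{pr:upper} gives all the upper bounds on probabilities.

Fix $\eps>0$, and take $\delta\le\eps$ small enough for Proposition~\ref{pr:lower}. Let $C$ suit both Proposition~\ref{pr:return} and Proposition~\ref{pr:lower}, and cut time into windows of length $2CL$. By Lemma~\ref{lem:apriori}, the configuration stays bounded up to time $N^{\gamma+1}$, except on an event whose probability is smaller than any power of $N$.

If there has been no click at the start of a window, one occurs in that window with conditional probability at least $\frac12N^{-\gamma-2\eps}$. Hence $\PP(T>N^{\gamma+3\eps})\to0$ for small $\eps$, and $\PP(T\le N^b)\ge N^{b-\gamma-3\eps}$ for $b\le\gamma$. This proves Theorem~\ref{th:click}.

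For Theorem~\ref{th:surf} we may assume $b<\gamma$ and $\delta<b/2$. Let $w=\lfloor N^b/(2CL)\rfloor$. For $i\le w$, let $\mathcal R_i$ be the event that there is no click before window $i$ and that a bounded $\delta$-ready configuration is visited in its first half. Since $\PP(T\le N^b)\to0$ and $T$ falls in at most one window, Proposition~\ref{pr:return} gives
\[
\sum_{i\le w}\PP(\mathcal R_i)\ge\tfrac12wN^{-\delta}-2.
\]
Given $\mathcal R_i$, the time $S_B$ falls in window $i$ with probability at least $N^{-\gamma-\eps}$. These events are disjoint, so $\PP(S_B\le N^b)\ge N^{b-\gamma-3\eps}$. Lemma~\ref{lem:smalls} completes the proof.
\end{proof}

\subsection{Notation}

Let $\xi$ be the random walk of a single individual started at $0$, so that $\EE e^{k\xi_t}=e^{tH(k)}$. Let $I$ be the convex conjugate of $H$. Then
\[
I(c_j)=r_j,\qquad I'(c_0)=\kappa_0,\qquad g(k)=r_1-I(H'(k)),\qquad k_-<\kappa_1<\kappa_0<k_+.
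\]
In particular $H'(k_-)<c_0<H'(k_+)$, and by \eqref{eq:disp},
\begin{equation}\label{eq:rates}
r_1-I(H'(k_\pm))=k_\pm\big(c_0-H'(k_\pm)\big).
\end{equation}
We use three auxiliary scales:
\[
h=\lfloor L^{1/4}\rfloor,\qquad K=e^{\sqrt L},\qquad D=L/\sqrt{\log L}.
\]
Note that $h\ll\log K\ll h^3\ll D\ll L$. Multiples of $h$ are called \emph{grid times}.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability smaller than any power of $N$, uniformly over bounded initial configurations. Polynomially many such events can be intersected. Constants $c,C$ do not depend on $N$ and may change from line to line.

\subsection{Structure of the proof}

Section~\ref{sec:coupling} builds the process from a branching random walk. Section~\ref{sec:upper} shows that no click occurs until some individual is about $L/k_-$ ahead of the unloaded class, and bounds the probability of such an excursion. Section~\ref{sec:return} proves Proposition~\ref{pr:return} by repeated restarts from the rightmost unloaded individual. Section~\ref{sec:lower} produces the excursion and follows its descendants. Appendix~\ref{app:brw} contains estimates on branching random walks, and Appendix~\ref{app:ode} deals with \eqref{eq:ode}.

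\section{A coupling with branching random walks}\label{sec:coupling}

In the \emph{free process}, individuals migrate and reproduce as in Section~\ref{sec:model} but never die. Each of them carries an independent Poisson process of \emph{marks} $(t,z)\in[0,\infty)^2$ with unit intensity. We call $z$ the height of the mark. A living individual at $x$ is killed at a mark $(t,z)$ if $z\le n_{t-}(x)/N$, and its later children are not alive. The living individuals form the process $\eta$. Let $(\mathcal F_t)$ be the filtration of the marked free process.

The \emph{family} of an individual at time $t$ consists of itself and its later descendants in the free process. Given $\mathcal F_t$, distinct individuals have independent families. The \emph{lineage} of a member is its ancestral path since time $t$. A member is \emph{$\theta$-safe} if its lineage carries no mark of height at most $\theta$. In the family of a living individual:
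\begin{itemize}
\item a $\theta$-safe member whose lineage stays where $n\le\theta N$ is alive;
\item a living member whose lineage stays where $n\ge\theta N$ is $\theta$-safe.
\end{itemize}
Both statements remain true when $\theta$ is a function of time and space.

The motion is independent of the genealogy and of the marks. By Lemma~\ref{lem:means}, there is a constant $C_Y$ such that, for $j\in\{0,1\}$ and an ancestor of class at least $j$ at the origin,
\begin{equation}\label{eq:mean}
\EE\sum_{\theta\text{-safe members at time }t}e^{kx}\le C_Ye^{(H(k)+r_j-\theta)t}.
\end{equation}
In such sums, $x$ denotes the position of the member.

\begin{lemma}\label{lem:apriori}
Start from a bounded configuration. The following hold w.o.p.\ up to any polynomial time.
\begin{enumerate}
\item[(i)] The family of each individual alive at a grid time has at most $L^2e^h$ members during the next $h$ units of time. None of its lineages makes more than $D$ jumps during the next $h^3$ units.
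\item[(ii)] Every site holds at most $\bar\theta N$ individuals, where $\bar\theta=C_0+1$.
\end{enumerate}
Up to times $O(L)$, statement (i) holds for all individuals of the free process.
\end{lemma}
\begin{proof}
The size of a family at time $h$ is dominated by a geometric variable of mean $e^h$. The mean number of lineages with more than $D$ jumps in time $h^3$ is at most
\[
e^{h^3}(emh^3/D)^D=e^{-(1/4+o(1))D\log L}.
\]
Until (i) or (ii) fails, there are only polynomially many individuals and occupied sites. The free process has polynomial mean size at times $O(L)$. A union bound thus gives (i) until (ii) fails, as well as the last statement.

Until (ii) fails, a site holding $n$ individuals gains one at rate at most $n+m\bar\theta N$ and loses one at rate $n^2/N+mn$. For $n\in[(\bar\theta-c)N,\bar\theta N]$ with $c$ small, the ratio of these rates is below $1-c$. Each attempt to cross this interval upwards therefore succeeds with probability $e^{-c'N}$ at most, and w.o.p.\ there are only polynomially many attempts.
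\end{proof}

Apply Markov's inequality at grid times, and Lemma~\ref{lem:apriori}(i) between them. For any subset of a bounded configuration made of individuals of class at least $j\in\{0,1\}$, and for fixed $k$, $C$ and $\delta>0$, we get that with probability $1-o(1)$,
\begin{equation}\label{eq:weight}
\sum_{\text{members at time }t}e^{kx}\le N^\delta e^{(H(k)+r_j)t}\sum_{\text{ancestors}}e^{kx}\qquad\text{for all }t\le CL.
\end{equation}

We will also use the following form of Chernoff's bound. If $X_i\in[0,\beta]$ are independent and $a=\sum_i\EE X_i$, then w.o.p.
\begin{equation}\label{eq:chernoff}
a/2-\beta L^2\le\sum_iX_i\le2a+\beta L^2 .
\end{equation}
We apply it to families over one step of length $h$, truncated as in Lemma~\ref{lem:apriori}(i). The truncation changes the variables and their means negligibly. For counts of members, $\beta=L^2e^h$, and so $\beta L^2\le\sqrt K$.

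A \emph{packet} is a set of at least $K$ living individuals of the same class at the same site.

\begin{lemma}\label{lem:packet}
Let $j\in\{0,1\}$, and let $v$ and $\theta\ge0$ range over bounded sets. Consider a packet of $n$ individuals of class $j$ at $x$. After time $h$, w.o.p.\ at least
\[
n\exp\big(h(r_j-\theta-I(v)-o(1))\big)
\]
$\theta$-safe members of class $j$ of their families are at $x+\lfloor vh\rfloor$. They are alive if, during this step, all sites within distance $D$ of $x$ hold at most $\theta N$ individuals.
\end{lemma}
\begin{proof}
The mean number of such members is $ne^{(r_j-\theta)h}\PP(\xi_h=\lfloor vh\rfloor)$. Exponential tilting and the local limit theorem show that the last probability is $e^{-h(I(v)+o(1))}$. The mean is at least $Ke^{-Ch}\gg\sqrt K$, so \eqref{eq:chernoff} applies. The last assertion follows from Lemma~\ref{lem:apriori}(i).
\end{proof}

By \emph{moving a packet at velocity $v$} we mean applying this lemma repeatedly and keeping only the guaranteed number of individuals.

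\section{Proof of Proposition~\ref{pr:upper}: Upper bound on the click rate}\label{sec:upper}

Fix $y\in(0,1/k_-)$ and $k',k''\in(k_-,k_+)$ with $k'y<1$. Choose $c'\in(0,c_0)$ such that
\begin{equation}\label{eq:sub}
H(k)+r_1<kc'\qquad\text{for }k\in\{k',k''\}.
\end{equation}
Then take $\Lambda$ so large that
\begin{equation}\label{eq:Lambda}
k'(y+1/\Lambda)<1,\qquad y+1/\Lambda<A,\qquad I(c_0+1)+2-r_0<\Lambda.
\end{equation}
All times in this section are at most $N^\gamma+h^3$. We may take $\bar\theta=2$.

We measure the position of the unloaded class by
\[
\ell(t)=\max\Big\{x+\frac1\Lambda\log\frac{\eta_t(x,0)}K:\ \eta_t(x,0)\ge K\Big\}.
\]
When $\ell(t)$ is finite, there is an unloaded packet in $[\ell(t)-L/\Lambda,\ell(t)]$, and
\begin{equation}\label{eq:profile}
\eta_t(x,0)\le Ke^{\Lambda(\ell(t)-x)_+}\qquad\text{for all }x.
\end{equation}
Let $\tau$ be the first grid time at which $R(t)>\ell(t)+yL$.

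\subsection{Attached and loose individuals}

We label each loaded individual as \emph{attached} or \emph{loose}. A loaded child of an unloaded or attached parent is attached, and a child of a loose parent is loose. At each grid time, the attached individuals at sites with $\eta_t(x,0)<K$ are relabelled as loose. Let $M_t(x)$ be the number of attached individuals at $x$. The next lemma is a stochastic counterpart of Lemma~\ref{lem:nosurf}.

\begin{lemma}\label{lem:attached}
W.o.p., $M_t(x)\le C(\eta_t(x,0)+K)$ for all $t$ and $x$, both before and after relabelling. In particular, at most $CK$ individuals per site become loose at each grid time.
\end{lemma}
\begin{proof}
We show by induction that $M_t\le5C_Y\eta_t(\cdot,0)$ at grid times, after relabelling. Suppose this holds at time $t$. Let $U$ come from the solution of \eqref{eq:ode} started from $\eta_t/N$ at time $t$, and let $P$ be the propagator of $\frac m2\Delta-U$. For $u\le h$, put
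\[
a_u(x)=e^{r_0u}\big(P_{t,t+u}\,\eta_t(\cdot,0)\big)(x).
\]
By Lemma~\ref{lem:lln}, w.o.p.\ the living individuals in this step include the $(U-N^{-1/4})$-unmarked ones only as an upper bound, and the $(U+N^{-1/4})$-unmarked ones as a lower bound. That is, all $(U+N^{-1/4})$-safe members are alive, and all living members are $(U-N^{-1/4})$-safe.

Given $\mathcal F_t$, the numbers of such safe members are sums over independent families. At $(t+u,x)$, the mean number of unloaded $(U+N^{-1/4})$-safe members is $(1+o(1))a_u(x)$. By Lemma~\ref{lem:means} and the induction hypothesis, the mean number of attached $(U-N^{-1/4})$-safe members is at most
\[
(1+o(1))\,C_Y\big(1+5C_Ye^{-\sigma u}\big)a_u(x).
\]
Using \eqref{eq:chernoff} for both counts, we get w.o.p.
\[
M_{t+u}(x)\le(4+o(1))C_Y\big(1+5C_Ye^{-\sigma u}\big)\big(\eta_{t+u}(x,0)+\sqrt K\big)+\sqrt K .
\]
At $u=h$, the right-hand side is at most $5C_Y\eta_{t+h}(x,0)$ wherever $\eta_{t+h}(x,0)\ge K$. This closes the induction.

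To cover all $u$, apply the bound on a polynomially fine mesh of times. W.o.p.\ each cell of the mesh contains at most $L$ transitions.
\end{proof}

\subsection{Advance of the front}

For a grid time $t$, let $W_t$ be the sum of $e^{k'(x-\ell(t))}$ over the loose individuals, after relabelling. Put $\theta=N^{-(1-k'y)/2}$.

\begin{lemma}\label{lem:advance}
W.o.p., for every grid time $t<\tau$:
\begin{enumerate}
\item[(a)] $W_t\le N^{k'y}e^{2k'D}$;
\item[(b)] $n_u(x)\le\theta N$ for $u\in[t,t+h]$ and $x\ge\ell(t)-3D$;
\item[(c)] $\ell(t+h)\ge\ell(t)+c'h$;
\item[(d)] there is no click during $[t,t+h]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $W_0=0$. Assume (a) at a grid time $t<\tau$.

\emph{Proof of (b).} By \eqref{eq:profile}, Lemma~\ref{lem:attached} and (a), each site to the right of $\ell(t)-4D$ holds at most $N^{k'y+o(1)}$ individuals at time $t$. Now use Lemma~\ref{lem:apriori}(i).

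\emph{Proof of (c).} Consider the packet that attains the maximum in $\ell(t)$. If it has at least $K^2$ individuals, move it one step at velocity $c_0+1$, with death rate bounded by $2$. The result is still a packet, and by \eqref{eq:Lambda},
\[
\ell(t+h)-\ell(t)\ge h\Big(c_0+1-\frac{I(c_0+1)+2-r_0}\Lambda-o(1)\Big)\ge c'h .
\]
Otherwise the packet lies within distance $D$ of $\ell(t)$. Move it at a velocity $v\in(c',c_0)$, using (b). Since $I(v)<r_0$, its size does not decrease, and (c) follows again.

\emph{Proof of (d).} Let $u\in[t,t+h]$. Tracing back the packet present at time $t+h$ gives $R_0(u)\ge\ell(t)-L/\Lambda-D$. Also $R(u)\le\ell(t)+yL+D$. Hence $R(u)-R_0(u)<AL$ by \eqref{eq:Lambda}. A site to the right of $R_0(u)$ holds at most $CK$ attached individuals. By (a), it holds at most $N^{k'(y+1/\Lambda)+o(1)}$ loose ones. The total is less than $N/L$, so $Q(u)\le R_0(u)$.

\emph{Proof of (a) at time $t+h$, if $t+h<\tau$.} Give weight $e^{k'(x-\ell(t)-c'h)}$ to the descendants at time $t+h$ of the individuals that were loose at time $t$. By \eqref{eq:mean} and \eqref{eq:sub}, the mean total weight is at most $W_t/4$. Since $t<\tau$, each truncated family contributes at most $L^2e^hN^{k'y}e^{k'D}$. The individuals that become loose at time $t+h$ add at most $CKN^{k'y}$ to $W_{t+h}$. So (c) and \eqref{eq:chernoff} give
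\[
W_{t+h}\le\tfrac12W_t+N^{k'y}\big(L^4e^he^{k'D}+CK\big)\le N^{k'y}e^{2k'D}.\qedhere
\]
\end{proof}

\subsection{Excursions ahead of the front}

Let $\mathcal G_t\in\mathcal F_t$ be the event that the conclusions of Lemmas~\ref{lem:apriori}, \ref{lem:attached} and~\ref{lem:advance} hold up to time $t$. We first show that unloaded individuals rarely get far ahead of $\ell$, because their own offspring would push $\ell$ forward.

\begin{lemma}\label{lem:scout}
For grid times $t$ and $d\ge2D$,
\[
\PP\big(\mathcal G_t,\ t\le\tau,\ R_0(t)>\ell(t)+d\big)\le N^{o(1)}e^{-k''d}.
\]
\end{lemma}
\begin{proof}
Call an unloaded individual at a grid time $u$ \emph{prolific} if its family has at least $K^2$ unloaded $\theta$-safe members at time $u+h^3$. Work on $\mathcal G_t\cap\{t\le\tau\}$, and let $u+h^3\le t$.

We claim that a living prolific individual at $(u,x)$ forces $\ell(u+h^3)\ge x-D$. This is clear if $\ell(u+h^3)\ge x$. Otherwise, by (c), $\ell<x$ at all grid times in $[u,u+h^3]$. The family stays within distance $D$ of $x$, so by (b) its safe members are alive. At least $K$ of them share a site, and the claim follows.

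Take an unloaded individual beyond $\ell(t)+d$ at time $t$. Let $i\ge0$ be the largest integer such that $ih^3\le t$ and its ancestors at times $t-h^3,\dots,t-ih^3$ are all non-prolific and strictly ahead of $\ell$. Put $u=t-ih^3$.

The ancestor at time $u$ is at or behind $\ell(u)+2D$. If $u\ge h^3$, this holds because the ancestor at time $u-h^3$ is either prolific or not ahead of $\ell$. If $u<h^3$, it follows from the initial condition. Therefore $i\ge1$, and the ancestor at time $u$ lies in $(\ell(u),\ell(u)+2D]$. By \eqref{eq:profile}, there are at most $(2D+1)K$ candidates for it. By (c), the lineage then moves by at least $ic'h^3+d-2D$.

The mean number of unloaded members of a family at time $h^3$, counted only if the ancestor is not prolific, is at most
\[
K^2+\theta h^3e^{r_0h^3}\le2K^2.
\]
The second term on the left bounds the mean number of members that are not safe. Since the motion is independent of the genealogy and the marks, the exponential Markov inequality bounds the probability in the lemma by
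\[
(2D+1)Ke^{-k''(d-2D)}\sum_{i\ge1}\Big(2K^2e^{(H(k'')-k''c')h^3}\Big)^i .
\]
The series is bounded, by \eqref{eq:sub} and $\log K\ll h^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
Fix a grid time $t$. On $\mathcal G_t\cap\{\tau=t\}$, some individual is beyond $\ell(t)+yL$. After relabelling it cannot be attached. By Lemma~\ref{lem:scout}, the case where it is unloaded has probability at most $N^{-k''y+o(1)}$.

Otherwise it descends from an individual that became loose at a grid time $u\le t$. On $\mathcal G_u$, at most $CK$ individuals per site become loose at time $u$, and all of them lie at or to the left of $R_0(u-h)+D$. Let $V_u$ be the sum of their weights $e^{k''(x-\ell(u))}$. If $u\le\tau$, then $R_0(u-h)\le\ell(u-h)+yL$. Integrating the bound of Lemma~\ref{lem:scout} over $d\le yL$ thus gives
\[
\EE[V_u;\ \mathcal G_u,\ u\le\tau]\le N^{o(1)}.
\]
By (c), \eqref{eq:mean} and \eqref{eq:sub}, the loose case has probability at most
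\[
N^{-k''y}\sum_{u\le t}N^{o(1)}C_Ye^{(H(k'')+r_1-k''c')(t-u)}=N^{-k''y+o(1)}.
\]
Summing over $t\le N^b$ and using (d), we get $\PP(T\le N^b)\le N^{b-k''y+o(1)}$. Now let $y\uparrow1/k_-$ and $k''\uparrow k_+$.
\end{proof}

\section{Proof of Proposition~\ref{pr:return}: Return to a ready configuration}\label{sec:return}

Let $Z(t)$ be the sum of $e^{\kappa_0x}$ over all living individuals, and let $Z_0(t)$ be the same sum over the unloaded ones. A configuration is \emph{quiet} if $Z_0\ge e^{-\sigma h}Z$. The proposition follows from the two lemmas below and the Markov property.

\subsection{Restarting from the rightmost unloaded individual}

\begin{lemma}\label{lem:reboot}
Under the assumptions of Proposition~\ref{pr:return}, there is $C$ such that, with probability at least $N^{-2\delta/3}$, before time $CL$ the process clicks or is quiet at some grid time.
\end{lemma}
\begin{proof}
\emph{Step 1: a population that is not quiet is slow.} Put $c''=c_0-\sigma/(2\kappa_0)$. At a grid time $t$ that is not quiet, \eqref{eq:mean} gives
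\[
\EE[Z(t+h)\mid\mathcal F_t]\le2C_Ye^{(\kappa_0c_0-\sigma)h}Z(t)\le e^{\kappa_0c''h}Z(t).
\]
Also $Z(0)\le CNe^{\kappa_0R(0)}$. By the maximal inequality and Lemma~\ref{lem:apriori}(i), with probability at least $1-2/N$,
\begin{equation}\label{eq:slow}
R_0(t)\le R_0(0)+C_1L+c''t,\qquad C_1=A+3/\kappa_0,
\end{equation}
for all $t\le L^2$ up to the first quiet grid time. It is therefore enough to show that, with probability at least $N^{-\delta/2}$, there is a click or a violation of \eqref{eq:slow} before time $CL$.

\emph{Step 2: an attempt.} Fix $c'\in(c'',c_0)$ and put $\theta=3e^{m+\bar\theta}/L$. Let $p$ and $B_0$ be given by Lemma~\ref{lem:survive}. An attempt starts at a stopping time $t_0$ from the rightmost unloaded individual, located at $x_0$. Its barrier is the line $x_0+c'(t-t_0)-B_0$. We follow the unloaded $\theta$-safe members of the family whose lineages stay at or to the right of the barrier.

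The attempt is \emph{interrupted} as soon as a site at or to the right of the barrier holds $\theta N$ individuals or more. Until then, the members we follow are alive. The attempt \emph{fails} if they die out before an interruption. This has conditional probability at most $1-p$.

\emph{Step 3: after an interruption.} Suppose the interruption happens at time $u$ and site $z$. Fix a large integer $d$. We claim that the configuration at time $u$ satisfies one of the following, where $p_1>0$ does not depend on $d$:
\begin{enumerate}
\item[(1)] with conditional probability at least $p_1$, we have $R_0(u+2)\ge z+d$;
\item[(2)] with conditional probability at least $p_2(d)>0$, there is a click by time $u+1$.
\end{enumerate}
Let $\Sigma=\sum_x\eta_u(x,0)\PP(x+\xi_2\ge z+d)$.

Suppose $\Sigma\ge1/4$. The unloaded individuals move and receive marks independently. So with probability at least $1-\exp(-e^{-2\bar\theta}/4)$, one of them is $\bar\theta$-safe and at or beyond $z+d$ at time $u+2$. This gives (1).

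Suppose $\Sigma<1/4$. Then no unloaded individual is at or beyond $z+d$. Let $a_x$ be the probability that the family of an unloaded individual at $x$ has an unloaded member at or beyond $z$ one unit of time later. For $x<z+d$ we have $a_x\le1-c(d)$, because the individual may step back without reproducing. Moreover,
\[
a_x\le e^{r_0}\PP(x+\xi_1\ge z)\le e^{r_0}\,\frac{\PP(x+\xi_2\ge z+d)}{\PP(\xi_1\ge d)} .
\]
Hence $\prod_x(1-a_x)^{\eta_u(x,0)}$ is bounded below by a positive constant depending on $d$. On the corresponding event, $R_0(u+1)<z$. Meanwhile, each individual at $z$ stays there and is $\bar\theta$-safe for one unit of time with probability $e^{-m-\bar\theta}$. So w.o.p.\ $n_{u+1}(z)\ge N/L$. This gives (2).

\emph{Step 4: iteration.} Start an attempt at time $0$, and start a new one whenever the event in (1) occurs. Each restart increases $R_0(t)-c't$ by at least $G=d-B_0-2c'$. So \eqref{eq:slow} is violated after at most $C_1L/G+1$ restarts. It is also violated if the procedure is still running at time $(C_1+1)L/(c'-c'')$. Case (2) is used at most once. The probability of a click or a violation is thus at least
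\[
(pp_1)^{C_1L/G+2}\,p_2(d).
\]
This exceeds $N^{-\delta/2}$ if $d$ is chosen large enough.
\end{proof}

\subsection{From a quiet to a ready configuration}

\begin{lemma}
For $\delta>0$ there are $c,C>0$ such that, from every bounded quiet configuration, a $\delta$-ready configuration is visited before time $CL$ with probability at least $c$.
\end{lemma}
\begin{proof}
Write $Z(0)=e^{\kappa_0P}$, and call $P+c_0t-x$ the \emph{depth} of $(t,x)$. Initially, all individuals have nonnegative depth, and those of depth greater than $2L/\kappa_0$ contribute at most $CZ(0)/N$. Hence some site $x$ carries $n$ unloaded individuals with
\[
V:=\log n-\kappa_0\cdot\mathrm{depth}\ge-o(L).
\]
Its depth is at most $L/\kappa_0+o(L)$.

Fix a small $\eps>0$. By \eqref{eq:weight}, with probability $1-o(1)$ we have
\[
Z(t)\le N^{\eps^2}e^{\kappa_0(P+c_0t)}\qquad\text{for }t\le CL.
\]
In that case, sites of depth at most $(1-2\eps^2)L/\kappa_0$ hold at most $N^{1-\eps^2}$ individuals.

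Move these $n$ individuals at velocity $c_0+\eps$ for as long as they form a packet. After a time $O(\eps L)$, the packet and its $D$-neighbourhood are in the region of low density. Until then, the death rate is at most $\bar\theta$, so $V$ decreases by $O(\eps L)$. Afterwards, $V$ decreases at rate
\[
I(c_0+\eps)-r_0-\kappa_0\eps+o(1)=O(\eps^2),
\]
while $\log n$ decreases at rate at least $\kappa_0\eps-o(1)$. The procedure therefore stops at a time $t=O(L/\eps)$, with $1\le n<K$ and $V\ge-O(\eps L)$.

We have obtained an unloaded individual at a site $x$ with $Z(t)\le N^{O(\eps)}e^{\kappa_0x}$. With probability bounded below, one unit of time later it has a living child of class $1$ at $x$. In that time, $Z$ grows by a factor $N^{o(1)}$ at most, w.o.p. It remains to take $\eps$ small.
\end{proof}

\section{Proof of Proposition~\ref{pr:lower}: Lower bound on the click rate}\label{sec:lower}

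We may assume that $\eps$ is small. Put
\[
y=\frac1{k_-}+\frac\eps{2k_+},
\]
and let $\delta$ be small compared with $\eps$. Under Assumption~\ref{hyp:s}, let $q$ be as there. Otherwise take $q=k_-$.

\subsection{The excursion and the click}\label{sec:excursion}

Place the distinguished individual of class $1$ at the origin. Call its family the \emph{clan}, and call the union of all other families the \emph{rest}. They are independent, and every unloaded individual belongs to the rest. Let $v=H'(k_+)$ and $t_1=yL/(v-c_0)$.

By \eqref{eq:weight}, with probability $1-o(1)$ the rest satisfies $\sum e^{\kappa_0(x-c_0t)}\le N^{2\delta}$ up to time $t_1$. Independently, the clan satisfies the conclusions of Lemma~\ref{lem:run} with probability at least $N^{-k_+y-\delta}$. If both events occur, the sites visited by the lineage in Lemma~\ref{lem:run} hold at most $N^{2\delta+o(1)}$ individuals, so this lineage is alive. It now suffices to prove that, given these events, the click occurs within a further time $CL$ with probability bounded below, and likewise for $S_B$.

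From here on we move the origin to $(t_1,c_0t_1)$ and measure time and space in units of $L$. There is then a living individual of class $1$ at $(0,y+o(1))$. Fix a time horizon and a finite set of exponents $k\in[q,k_+]$. By \eqref{eq:weight} and Lemma~\ref{lem:survive}, the following hold together with conditional probability bounded below:
\begin{enumerate}
\item[(E1)] for each of these $k$, the clan has at most $N^{3\delta+(H(k)+r_1)t-k(x-y)}$ members at $(t,x)$;
\item[(E2)] the rest satisfies $\sum N^{\kappa_0(x-c_0t)}\le N^{3\delta}$ at all times $t$;
\item[(E3)] there is a packet of class $1$ at a point $(o(1),y+o(1))$.
\end{enumerate}
For (E3), note that by (E1) and (E2) the population near $(0,y)$ is below $N/L$. So the safe members given by Lemma~\ref{lem:survive} are alive, and $K$ of them share a site.

By (E2), there is no unloaded individual beyond $c_0t+3\delta/\kappa_0$. As long as there is no click, every site beyond this line holds fewer than $N/L$ individuals. Move the packet at velocity $H'(k_-)<c_0$, until its distance to the line $c_0t$ has decreased to $4\delta/\kappa_0$. If there is no click by then, \eqref{eq:rates} shows that its size is w.o.p.\ at least
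\[
N^{k_-(y-4\delta/\kappa_0)-o(1)}.
\]
For small $\delta$ this exceeds $N$, which is a contradiction. This proves the statement about $T$.

\subsection{Separation of the unloaded class}

Suppose that Assumption~\ref{hyp:s} holds. Choose $c_*<c_1$ and $\eps'\in(0,r_1)$ with
\begin{equation}\label{eq:cstar}
H(\kappa_0)+\sigma+\eps'<\kappa_0c_*.
\end{equation}
We show that the clan builds up a saturated zone whose edge advances at speed at least $c_1$, and that inside this zone the rest cannot exceed speed $c_*$.

\emph{Step 1: geometry.} Put $\beta=1-4\delta$. For $k\in[q,\kappa_1)$, the \emph{ray} $k$ is the segment $x=y+H'(k)t$, for $0\le t\le t_k:=\beta/g(k)$. Define
\[
e(t)=y+\min_{k\in[q,\kappa_1]}\frac{(H(k)+r_1)t-\beta}k .
\]
This function is concave, with slopes in $[c_1,v]$. Differentiating in $k$ shows that the minimum at time $t_k$ is attained at $k$. Thus the ray $k$ ends at $(t_k,e(t_k))$, and before that it lies to the right of $e(t)$.

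Let $t_*=t_{k_-}$. The function $e(t)-c_0t$ is maximal at $t_*$, where it is at least $\eps/(2k_+)$. Hence
\begin{equation}\label{eq:gap}
e(t)\ge b(t)+\frac\eps{2k_+}+(c_1-c_*)(t-t_*)\quad\text{for }t\ge t_*,\qquad\text{where } b(t)=c_0t_*+c_*(t-t_*).
\end{equation}
For small $\eps$ and $\delta$, condition \eqref{eq:hyp} gives
\begin{equation}\label{eq:geom}
e(t_q)-c_0t_q>-\frac{1-4\delta}{\kappa_0},\qquad e(t_q)<c_0t_*-\frac1{\kappa_0}.
\end{equation}
Put $t^\dagger=t_*+(B+1)/(c_1-c_*)$, and define the \emph{band}
\[
\mathcal B=\big\{(t,x):\ t_*\le t\le t^\dagger,\ -1/\kappa_0\le x-b(t)\le5\delta/\kappa_0\big\}.
\]
Let $\zeta$ be the first time at which a site in the band holds fewer than $(r_1-\eps')N$ individuals. Fix finitely many rays, including the ray $q$, whose endpoints are $\delta$-dense in $[e(t_q),e(t^\dagger)]$. Use their exponents in (E1).

\emph{Step 2: the rest is confined.} We claim that, apart from an event of conditional probability $o(1)$, no living member of the rest is to the right of the band during $[t_*,\zeta\wedge t^\dagger]$.

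Consider times spaced by $h/L$, starting from $t_*$. Suppose $t\le\zeta\wedge t^\dagger$ is the first of them at which a living member of the rest is beyond $b(t)+4\delta/\kappa_0$. Let $u$ be the last of these times before $t$ at which its ancestor was to the left of $b(u)-1/\kappa_0+2D/L$, and let $u=t_*$ if there is none. After at most one step, the lineage is in the band and stays there until time $t$. So it carries no mark of height at most $r_1-\eps'$ during that period.

The possible ancestors at time $u$ satisfy $\sum N^{\kappa_0(x-b(u))}\le N^{3\delta}$. For $u=t_*$ this is (E2), and for later $u$ it follows from Lemma~\ref{lem:apriori}(ii). By \eqref{eq:mean} and \eqref{eq:cstar}, the probability for given $u$ and $t$ is at most $N^{3\delta-4\delta+o(1)}$. There are at most $L^2$ pairs $(u,t)$. Lemma~\ref{lem:apriori}(i) covers the intermediate times, and the claim follows.

\emph{Step 3: the rays fill up.} Move the packet of (E3) along each chosen ray with $t_k\le\zeta\wedge t^\dagger$. We check that the population within distance $o(1)$ of the ray stays below $N/L$.

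By (E1), the clan has at most $N^{3\delta+g(k)t+o(1)}\le N^{1-\delta+o(1)}$ members per site there. For $t\le t_*$, every ray satisfies $x-c_0t\ge e(t_q)-c_0t_q$. So by (E2) and \eqref{eq:geom}, the rest has at most $N^{1-\delta+o(1)}$ members per site there. For $t\ge t_*$, the rest has no living member there, by Step 2 and \eqref{eq:gap}.

Hence the packet grows at rate $g(k)-o(1)$. It reaches a point within $o(1)$ of $(t_k,e(t_k))$ with at least $N^{1-5\delta}$ individuals. Lemma~\ref{lem:saturation} then gives a constant $C$, independent of $\delta$, such that for $t\le\zeta\wedge t^\dagger$,
\begin{equation}\label{eq:filled}
\text{every site in }[e(t_q),e(t-C\delta)]\text{ holds at least }(r_1-\eps')N\text{ individuals at time }t.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:gap} and \eqref{eq:geom}, for small $\delta$ the interval in \eqref{eq:filled} contains the section of the band at each time $t\in[t_*,t^\dagger]$. Therefore $\zeta>t^\dagger$. At time $t^\dagger$, all unloaded individuals are at or behind $b(t^\dagger)+5\delta/\kappa_0$. The filled interval extends beyond $b(t^\dagger)+B+1$. So $S_B$ has occurred, and Proposition~\ref{pr:lower} is proved.\qed

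\appendix

\section{Appendix: the branching random walk}\label{app:brw}

\subsection{Mean family sizes}

\begin{lemma}\label{lem:means}
Let $Y_j(t)$ be the mean size at time $t$ of the family of an individual of class $j$. Then $Y_{j+1}\le Y_j$, $Y_j'\ge r_jY_j$, and $e^{r_jt}\le Y_j(t)\le C_je^{r_jt}$. For each $\eps>0$ there is $t_0$ such that $Y_j'\le(r_2+\eps)Y_j$ for all $j\ge2$ and $t\ge t_0$.
\end{lemma}
\begin{proof}
Monotonicity in $j$ follows by thinning the births. The backward equation is
\[
Y_j'=r_jY_j+\mu(1-s)^jY_{j+1},
\]
so $r_jY_j\le Y_j'\le(1-s)^jY_j$. Fix $\rho\in(r_{j+1},r_j)$, and take $J>j$ with $(1-s)^J\le\rho$. Downward induction from $J$ gives $Y_{j+1}=O(e^{\rho t})$. Hence $Y_j\le C_je^{r_jt}$ and $Y_j'/Y_j\to r_j$. The last assertion is uniform in $j$, because $(1-s)^j\le r_2$ for all but finitely many $j$.
\end{proof}

\subsection{Survival and fast lineages}

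\begin{lemma}\label{lem:survive}
Let $\theta=O(1/L)$ and $c'<c_0$. There are $p,B_0>0$ such that, for large $N$, each of the following events has probability at least $p$.
\begin{enumerate}
\item[(i)] The family of an unloaded individual at $0$ contains at all times an unloaded $\theta$-safe member whose lineage has stayed at or to the right of $c't-B_0$.
\item[(ii)] The family of an individual of class $1$ has at least $K^2$ $\theta$-safe members of class $1$ at time $h^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Cram\'er's theorem, there is $t_0$ with $e^{r_0t_0}\PP(\xi_{t_0}\ge c't_0)>2$. For large $B_0$ and $N$, this mean remains above $3/2$ when we count only safe members whose lineages respect the barrier. Iterating over periods of length $t_0$ gives a supercritical Galton--Watson process with bounded second moment. This proves (i).

In (ii), the members form a linear birth and death process with rates $r_1$ and $\theta$, and its mean at time $h^3$ is much larger than $K^2$. The Paley--Zygmund inequality applies.
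\end{proof}

\begin{lemma}\label{lem:run}
Let $v=H'(k_+)$, $y>0$ and $t_1=yL/(v-c_0)$. Let $q\in(0,k_+)$ satisfy $H(q)+r_1<qv$, and let $\delta>0$. With probability at least $N^{-k_+y-\delta}$, the family of an individual of class $1$ at $0$ has both of the following properties.
\begin{enumerate}
\item[(i)] At time $t_1$ it has a $(1/L)$-safe member of class $1$ whose lineage has stayed within distance $D$ of the line $vt$.
\item[(ii)] For all $t\le t_1$ and $k\in[q,k_+]$, its members at time $t$ satisfy $\sum e^{k(x-vt)}\le N^\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the number of members as in (i). Let $\mathcal A$ be the event that
\[
\sum\big(e^{q(x-vt)}+e^{k_+(x-vt)}\big)\le N^{\delta/2}
\]
at time $t_1$ and at all earlier grid times. On $\mathcal A$ we have $\mathcal N\le N^{\delta/2+o(1)}$, and (ii) holds unless Lemma~\ref{lem:apriori}(i) fails.

We use the many-to-one formula with a spine \cite{HR}. It reads
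\[
\EE[\mathcal N;\mathcal A]=e^{(r_1-1/L)t_1}\,\EE\Big[\mathbb Q_\xi(\mathcal A);\ \sup_{t\le t_1}|\xi_t-vt|\le D\Big].
\]
Under $\mathbb Q_\xi$, one lineage of class $1$ follows the path $\xi$. It gives off independent families, of class $1$ at rate $2r_1$ and of class $2$ at rate $\mu(1-s)$.

We have $H(k)+r_1<kv$ for both $k=q$ and $k=k_+$. So if $\xi$ stays within $D$ of the line, \eqref{eq:mean} shows that the sum defining $\mathcal A$ has $\mathbb Q_\xi$-mean $N^{o(1)}$ at each time. Thus $\mathbb Q_\xi(\mathcal A)\to1$, uniformly over such paths.

After tilting by $k_+$, the process $\xi_t-vt$ is a martingale with variance $O(L)\ll D^2$. The constraint on $\xi$ therefore has probability at least $e^{-I(v)t_1-o(L)}$. By \eqref{eq:rates}, $\EE[\mathcal N;\mathcal A]\ge N^{-k_+y-o(1)}$. Dividing by the upper bound on $\mathcal N$ gives the result.
\end{proof}

\section{Appendix: the deterministic system}\label{app:ode}

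Since $\partial_tU\le\frac m2\Delta U+U(1-U)$, a solution of \eqref{eq:ode} with $U(0)\le C_0$ satisfies $U\le C_0$ at all times.

\subsection{Law of large numbers}

\begin{lemma}\label{lem:lln}
There is $a>0$ with the following property. Start from a bounded configuration, and let $(u_j)$ solve \eqref{eq:ode} with initial condition $\eta_0/N$. Then w.o.p., for all $x$ and all $t\le aL$, the quantities $n_t(x)/N$, $\eta_t(x,0)/N$ and $\eta_t(x,1)/N$ are within $N^{-1/4}$ of $U$, $u_0$ and $u_1$ respectively.
\end{lemma}
\begin{proof}
Merge all classes $j\ge L^2$ into one coordinate. Their birth rates are smaller than any power of $N$. Each coordinate of $\eta/N$ satisfies the integral form of \eqref{eq:ode}, up to this negligible error and a martingale.

By Lemma~\ref{lem:apriori}, we may stop the process so that these martingales have jumps of size $1/N$ at rate $O(N)$ and vanish outside polynomially many sites. Bernstein's inequality for martingales bounds all of them by $N^{-1/3}$ up to time $L$, w.o.p. On bounded sets, the drift is Lipschitz for the norm $\sup_x\sum_j|\cdot|$. Gronwall's lemma bounds the error by $CL^2N^{-1/3}e^{CaL}$, which is enough for small $a$.
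\end{proof}

\subsection{Saturation}

\begin{lemma}\label{lem:hair}
For $\eps>0$ there is $C$ such that the following holds for all large $\lambda$. If $U(0)\le C_0$ and $(u_0+u_1)(0,0)\ge e^{-\lambda}$, then
\[
U(t,x)\ge r_1-\eps\quad\text{and}\quad(u_0+u_1)(t,x)\ge1/C\qquad\text{for }|x|\le\lambda,\ t\ge C\lambda.
\]
\end{lemma}
\begin{proof}
We may assume $\eps<r_1$. Using \eqref{eq:repr}, write $U=F+G$, where $F$ collects the terms $j\le1$ and $G$ the terms $j\ge2$. By Lemma~\ref{lem:means}, $u_0+u_1\ge F/C_Y$, so it suffices to show that $F\ge r_1-\eps$. Put $\rho=(r_1-r_2)/3$. The same lemma gives
\[
\partial_tF\ge\tfrac m2\Delta F+(r_1-U)F,\qquad
\partial_tG\le\tfrac m2\Delta G+(r_2+\rho-U)G\quad(t\ge t_0).
\]
Comparison with the logistic equation gives $G\le r_2+2\rho$ for $t\ge\lambda$. From then on,
\[
\partial_tF\ge\tfrac m2\Delta F+(\rho-F)F.
\]
Since the killing rate is bounded, a random walk estimate gives $F(\lambda,x)\ge e^{-C\lambda}$ for $|x|\le4\lambda$.

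Let $\psi$ be the principal Dirichlet eigenfunction of $-\frac m2\Delta$ on an interval of fixed length, with maximum $1$. Choose the length so that the eigenvalue is at most $\rho/4$. Then $\min\{\rho/4,e^{-C\lambda+\rho(t-\lambda)/2}\}\psi$ is a subsolution. Translating it shows that $F\ge\rho/4$ for $|x|\le3\lambda$ and $t\ge C\lambda$.

Take such a time $t$ and a large constant $u$. For $|x|\le2\lambda$ and $\lambda$ large,
\[
F(t+u,x)\ge\tfrac\rho8e^{r_1u}P_{t,t+u}1(x),\qquad G(t+u,x)\le C_0e^{(r_2+\rho)u}P_{t,t+u}1(x).
\]
The first bound holds because paths that travel a distance $\lambda$ in time $u$ contribute negligibly to $P_{t,t+u}1(x)\ge e^{-C_0u}$. Since $F\le C_0$, a suitable choice of $u$ gives $G\le\eps/2$ for $|x|\le2\lambda$ and $t\ge C\lambda+u$.

In this region, $\partial_tF\ge\frac m2\Delta F+(r_1-\eps/2-F)F$. Use an eigenfunction $\psi$ with eigenvalue at most $\eps/4$. Then $\phi(t)\psi$ is a subsolution when $\phi'=\phi(r_1-3\eps/4-\phi)$. Starting from $\phi=\rho/4$, we get $F\ge r_1-\eps$ for $|x|\le\lambda$ after a further bounded time.
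\end{proof}

\begin{lemma}\label{lem:saturation}
For $\eps>0$ there is $C$ such that the following holds for all small $\delta>0$. Start from a bounded configuration with at least $N^{1-\delta}$ individuals of classes $0$ or $1$ at the origin. Then w.o.p.
\[
n_t(x)\ge(r_1-\eps)N\qquad\text{for }|x|\le\delta L,\quad C\delta L\le t\le L^2 .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:hair} with $\eps/2$, with $\lambda=\delta L$, and with the bound $\bar\theta$ on the density. If $2C\delta\le a$, Lemma~\ref{lem:lln} transfers its conclusion to the particle system on $[C\delta L,2C\delta L]$. In particular, the hypothesis holds again at time $C\delta L$. Iterating, with the density bounded throughout by Lemma~\ref{lem:apriori}, proves the lemma.
\end{proof}

\end{document}
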